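\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[thm]{Example}
\newcommand{\defn}[1]{{\bf #1}}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}{{\mathbf w}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{Bases adapted to many flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical basis of an irreducible representation $V_\lambda$ contains a basis of every Demazure module for each of two opposite flags. This is the linear algebra behind Richardson varieties. Schubert calculus needs at least three flags, and then no compatible Frobenius splitting exists.

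We determine exactly when such a basis survives. For $\lambda$ regular and $m$ pairwise opposite flags in characteristic zero, it exists if and only if all Schubert intersections are proper and every coordinate of $\lambda$ is at least $m-1$. Every $m$-fold Schubert intersection number then counts a set of basis vectors. We give a version for translates of the projected Richardson stratification of $G/P$, and a $G$-equivariant version for Kostant--Kumar modules, which we show deforms to the quantum group. The bases are not explicit, so we do not obtain a Littlewood--Richardson rule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction, and statement of results}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$ of characteristic zero, with Borel subgroup $B$, Weyl group $W$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Put $\rho=\sum\varpi_i$ and $X=G/B$. For $\lambda$ dominant, $V_\lambda$ is the irreducible representation with highest weight vector $v_\lambda$. Line bundles are indexed so that $H^0(X;L_\lambda)=V_\lambda^*$.

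A flag $F=gB$ has Schubert varieties $X^w(F)=g\overline{BwB/B}$, of dimension $\ell(w)$. The \defn{Demazure module} $V^w_\lambda(F)$ is the linear span of the image of $X^w(F)$ in the space of lines $\PP(V_\lambda)$. We omit $F$ when it is $B$.

Fix $m\ge2$. Flags $F_1,\dots,F_m$ are in \defn{proper position} if, for each $\w\in W^m$, the scheme
\[
X^\w=X^{w_1}(F_1)\cap\dots\cap X^{w_m}(F_m)
\]
is empty or has dimension $e(\w)=\sum_j\ell(w_j)-(m-1)\dim X$. General flags are in proper position \cite{Kle}. A basis is \defn{adapted} to a collection of subspaces if each of them is spanned by part of the basis.

For two opposite flags the $X^\w$ are Richardson varieties. Here bases adapted to the Demazure modules come from canonical bases \cite{Kas} and from standard monomial theory \cite{LL,BL}. Knutson, Lam and Speyer \cite{KLS} use the latter, together with Frobenius splitting, to study projections of Richardson varieties to $G/P$. Billey and Coskun \cite{BC} study the singularities of intersections for more flags. A compatible splitting is then impossible (Example \ref{E:nosplit}), but we show that adapted bases persist.

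\begin{thm*}\
\begin{enumerate}
\item Let $\lambda$ be regular dominant and let $F_1,\dots,F_m$ be pairwise opposite. Then $V_\lambda$ has a basis adapted to all the $V^w_\lambda(F_j)$ if and only if the flags are in proper position and
\begin{equation}\tag{$*$}
\langle\lambda,\alpha_i^\vee\rangle\ge m-1\quad\text{for all }i.
\end{equation}
\item When these conditions hold, the arrangement of Demazure modules is independent of the flags, up to $GL(V_\lambda)$. If $e(\w)=0$, the number of basis vectors in $\bigcap_jV^{w_j}_\lambda(F_j)$ is $\int_X\prod_j[X^{w_j}]$.
\item Take $m$ translates of the projected Richardson stratification of $G/P$ whose strata meet properly. If $L_\lambda\otimes\omega_{G/P}^{m-1}$ is ample, then $V_\lambda$ has a basis adapted to the spans of all the strata of all the translates.
\item Assume $(*)$, and let $\mu_1,\dots,\mu_m$ be dominant. Then $V_\lambda\otimes V_{\mu_1}\otimes\dots\otimes V_{\mu_m}$ is a direct sum of submodules indexed by $W^m$, and the Kostant--Kumar submodules for all $m$ pairs $(\lambda,\mu_j)$ are partial sums. The same holds for the quantum group, with summands of the same characters.
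\end{enumerate}
\end{thm*}

Kostant--Kumar modules are recalled in \S\ref{S:KK}. They come from the proofs of the Parthasarathy--Ranga Rao--Varadarajan conjecture \cite{Kum,Mat}, and for a single pair of weights they have a path model \cite{KRV}.

Two methods are borrowed. The use of Kawamata--Viehweg vanishing on a family of translates is Brion's \cite{Bri}. The rigidity argument of Lemma \ref{L:rigid} is the one behind Drinfeld's deformation principle for Koszul algebras \cite{Dri}, \cite[Chapter 6]{PP}. To our knowledge the classification in (1), and the simultaneous decompositions for three or more flags, are new.

The main open problem in the subject is a positive counting rule for the numbers in (2). In type $A$, Lam \cite{Lam} and Hodges and Yin \cite{HY} have recently given counting rules, the latter with a polynomial time verifier, and Spink and Tewari \cite{ST} have given a nonnegative formula. We do not reach such a rule in general type. In \S\ref{S:limits} we prove a sufficient condition for one, in which only intersections of \emph{two} Demazure modules need to be counted, and we show where the obvious attempt fails.

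\section{Splitting and rigidity}

Let $\T$ be a variety with a finite stratification, whose closed strata $\T_s$ are indexed by the poset $S$ of inclusions. For an upper set $A\subseteq S$, let $\J_A$ be the ideal sheaf of $\bigcup_{s\notin A}\T_s$. Let $\I_s\subseteq\O_{\T_s}$ be the ideal sheaf of $\partial\T_s=\bigcup_{r<s}\T_r$. Call the stratification \defn{reduced} if
\begin{equation}\label{eq:ses}
0\to\J_{A\setminus\{s\}}\to\J_A\to\I_s\to0
\end{equation}
is exact whenever $s$ is minimal in $A$. Only surjectivity is in question, and it is enough to check it for $A=S_{\ge s}$.

\begin{lem}\label{L:reduced}
The Schubert stratification of $G/B$ and the projected Richardson stratification of $G/P$ are reduced. So are their products, and the pullbacks of these under smooth surjections with irreducible fibers.
\end{lem}

\begin{proof}
Two unions of projected Richardson varieties have reduced intersection \cite[Corollary 4.4]{KLS}, and Schubert varieties are a special case. So $\T_s\cap\bigcup_{r\not\ge s}\T_r=\partial\T_s$ as schemes, which is the required surjectivity. In a product, $\I_{(s,s')}=\I_s\boxtimes\I_{s'}$ is the image of $\J_{S_{\ge s}}\boxtimes\J_{S'_{\ge s'}}$. Smooth pullback is exact and preserves reduced subschemes.
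\end{proof}

\begin{lem}\label{L:split}
Suppose the stratification is reduced. Let $\Phi$ be an additive functor from coherent sheaves to finite-dimensional vector spaces that keeps the sequences \eqref{eq:ses} exact. Then there are subspaces $N_s\cong\Phi(\I_s)$ of $\Phi(\O_\T)$ such that
\[
\Phi(\J_A)=\bigoplus_{s\in A}N_s\qquad\text{for every upper set }A.
\]
If the data are $G$-equivariant, the $N_s$ may be chosen to be submodules.
\end{lem}

\begin{proof}
By exactness, each $\Phi(\J_A)$ embeds in $\Phi(\J_S)=\Phi(\O_\T)$. Choose a complement $N_s$ to $\Phi(\J_{S_{>s}})$ in $\Phi(\J_{S_{\ge s}})$, taking it $G$-stable in the equivariant case. If $s$ is minimal in $A$, then $N_s$ lies in $\Phi(\J_A)$ and maps isomorphically to $\Phi(\I_s)$. Hence $\Phi(\J_A)=\Phi(\J_{A\setminus\{s\}})\oplus N_s$, and we induct on $|A|$.
\end{proof}

We will mostly use the dual form: $\Phi(\O_\T)^*=\bigoplus M_s$, where $M_s\cong\Phi(\I_s)^*$ and the annihilator of $\Phi(\J_A)$ is $\bigoplus_{s\notin A}M_s$.

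Put $R=k[[t]]$ and $K=k((t))$, and let $V$ be a finite-dimensional $k$-vector space. The \defn{limit} of a subspace $\mathbf U\subseteq V\otimes K$ is the image of $\mathbf U\cap(V\otimes R)$ in $V$. It has the same dimension as $\mathbf U$.

\begin{lem}\label{L:rigid}
Let $\mathbf U_1,\dots,\mathbf U_n\subseteq V\otimes K$ have limits $U_1,\dots,U_n$. Suppose that $V$ has a basis adapted to the $U_i$, and that
\[
\dim(\mathbf U_i\cap\mathbf U_j)=\dim(U_i\cap U_j)\qquad\text{for all }i,j.
\]
Then there is $\gamma\in GL(V\otimes R)$, with $\gamma\equiv1$ modulo $t$, such that $\mathbf U_i=\gamma(U_i\otimes K)$ for all $i$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the adapted basis, with $\mathcal B_i\subseteq\mathcal B$ spanning $U_i$. Put $\mathcal U_i=\mathbf U_i\cap(V\otimes R)$, a direct summand of $V\otimes R$. Suppose that $\mathcal U_i$ agrees with $U_i\otimes R$ modulo $t^d$ for all $i$, as it does for $d=1$. Then modulo $t^{d+1}$ it is the graph of $t^d\phi_i$ for a linear map $\phi_i:U_i\to V/U_i$.

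Let $u\in U_i\cap U_j$. By the dimension hypothesis, $U_i\cap U_j$ is the limit of $\mathbf U_i\cap\mathbf U_j$, so $u$ lifts to some $\tilde u\in\mathcal U_i\cap\mathcal U_j$. The first $d$ coefficients of $\tilde u$ lie in $U_i\cap U_j$. Its coefficient of $t^d$ represents both $\phi_i(u)$ and $\phi_j(u)$. So these agree modulo $U_i+U_j$.

It follows that, for $b,c\in\mathcal B$, the matrix entry $(\phi_i)_{cb}$ is the same for all $i$ with $b\in\mathcal B_i$ and $c\notin\mathcal B_i$. Call it $\xi_{cb}$, and put $\xi_{cb}=0$ if there is no such $i$. The endomorphism $\xi$ induces every $\phi_i$. After applying $1-t^d\xi$, we therefore have agreement modulo $t^{d+1}$. The product of these corrections converges, and $\gamma$ is its inverse.
\end{proof}

\section{Vanishing on the universal intersection}

Stratify $X\times X^m$ by the varieties
\[
\Y^\w=\{(F,F_1,\dots,F_m):F\in X^{w_j}(F_j)\text{ for all }j\},
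\]
indexed by $W^m$ with the product Bruhat order. The condition $F\in X^w(F')$ is equivalent to $F'\in X^{w^{-1}}(F)$. So locally over the first factor this is a product of Schubert stratifications, and it is reduced by Lemma \ref{L:reduced}. Let $f:X\times X^m\to X^m$ be the projection, and write
$L_{\lambda;\mu}=L_\lambda\boxtimes L_{\mu_1}\boxtimes\dots\boxtimes L_{\mu_m}$.

We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 1-2-3]{KMM}. If $h:Z\to Z'$ is a projective surjection of varieties, $Z$ is smooth, and the line bundle $L$ is $h$-nef and $h$-big, then $R^ih_*(\omega_Z\otimes L)=0$ for $i>0$.

\begin{prop}\label{P:vanish}
The sheaf $\I_\w$ is Cohen--Macaulay, with support $\Y^\w$. If $\lambda$ satisfies $(*)$ and the $\mu_j$ are dominant, then for $i>0$
\[
H^i(X\times X^m;\I_\w\otimes L_{\lambda;\mu})=0
\qquad\text{and}\qquad
R^if_*(\I_\w\otimes L_{\lambda;0})=0.
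\]
\end{prop}

\begin{proof}
Choose a reduced word for each $w_j^{-1}$. Let $Z$ parametrize a flag $F$ together with $m$ sequences of flags $F=E_0,E_1,\dots,E_{\ell(w_j)}=F_j$. We require $E_{a-1}$ and $E_a$ to have the same image in $G/P_i$, where $P_i$ is the minimal parabolic for the $a$th letter of the $j$th word. This is a tower of $\PP^1$-bundles over $X$. Let $D$ be the sum of the divisors $\{E_{a-1}=E_a\}$. The map $\theta:Z\to\Y^\w$ is, locally over $X$, a product of Bott--Samelson resolutions, and $\theta^{-1}(\partial\Y^\w)=D$ as sets.

Consider one step of the tower, with relative canonical bundle $\omega$ and section $D_a=\{E_{a-1}=E_a\}$. The bundle $\omega(D_a)\otimes E_a^*L_\rho$ has degree $-2+1+1=0$ on the fibers, so it is a pullback from the base. Restricting it to $D_a$, where $\omega(D_a)$ is trivial, gives
\[
\omega(D_a)\cong E_{a-1}^*L_\rho\otimes E_a^*L_{-\rho}.
\]
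These factors telescope along each of the $m$ sequences. As $\omega_X=L_{-2\rho}$, we get
\begin{equation}\label{eq:can}
\omega_Z(D)\cong\theta^*L_{(m-2)\rho;\,-\rho,\dots,-\rho}.
\end{equation}

Schubert varieties have rational singularities \cite[\S3.4]{BK}, and hence so does $\Y^\w$. In particular it is normal and Cohen--Macaulay, and $\theta_*\omega_Z=\omega_{\Y^\w}$. Normality gives $\theta_*\O_Z(-D)=\I_\w$. By \eqref{eq:can}, $\I_\w$ is then a twist of $\omega_{\Y^\w}$ by a line bundle, which proves the first claim. Also $R^i\theta_*\O_Z(-D)=0$ for $i>0$, by \eqref{eq:can} and vanishing for the birational map $\theta$. Therefore
\[
H^i(X\times X^m;\I_\w\otimes L_{\lambda;\mu})
=H^i\big(Z;\omega_Z\otimes\theta^*L_{\lambda-(m-2)\rho;\,\mu_1+\rho,\dots,\mu_m+\rho}\big).
\]
By $(*)$ the bundle being pulled back is ample, so its pullback is nef and big. The group therefore vanishes for $i>0$.

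For sufficiently ample $\mu_j$, Serre's theorems and the Leray spectral sequence show that $R^if_*(\I_\w\otimes L_{\lambda;\mu})$ is globally generated, with this group as its space of sections. So it is zero, and the projection formula gives the last claim.
\end{proof}

The next lemma passes from a family to one fiber. It needs no transversality.

\begin{lem}\label{L:fiber}
Let $Y$ be a projective variety, $Q$ a smooth variety, $f:Y\times Q\to Q$ the projection, and $x\in Q$. Let $\mathcal F$ be a Cohen--Macaulay sheaf with irreducible support $\Sigma$, such that $R^if_*\mathcal F=0$ for $i>0$. Suppose that $\Sigma\cap f^{-1}(x)$ is empty or has dimension $\dim\Sigma-\dim Q$. Then $\mathcal F$ is flat over $Q$ along $f^{-1}(x)$, its restriction $\mathcal F_x$ to that fiber has no higher cohomology, and $h^0(\mathcal F_x)$ is the generic rank of $f_*\mathcal F$.
\end{lem}

\begin{proof}
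Replace $Q$ by its localization at $x$. By the dimension and Cohen--Macaulay hypotheses, a regular system of parameters $y_1,\dots,y_n$ is a regular sequence on $\mathcal F$ along the fiber. This gives flatness. The long exact sequences for multiplication by $y_a$ show inductively that $\mathcal F/(y_1,\dots,y_a)\mathcal F$ has no higher cohomology. By cohomology and base change, $f_*\mathcal F$ is then free of rank $h^0(\mathcal F_x)$.
\end{proof}

\section{Demazure modules of many flags}

\subsection{Existence}

\begin{thm}\label{T:exist}
Let $F_1,\dots,F_m$ be in proper position, and assume $(*)$. There is a decomposition $V_\lambda=\bigoplus_{\z\in W^m}M_\z$ with
\[
V^w_\lambda(F_j)=\bigoplus_{\z:\ z_j\le w}M_\z\qquad\text{for all }j,w.
\]
The dimension of $M_\z$ is the generic rank of $f_*(\I_\z\otimes L_{\lambda;0})$, so it does not depend on the flags. It is $0$ if $e(\z)<0$, and is $\int_X\prod_j[X^{z_j}]$ if $e(\z)=0$.
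\end{thm}

\begin{proof}
Let $x=(F_1,\dots,F_m)$ and $\Phi(\mathcal F)=H^0(X;\mathcal F_x\otimes L_\lambda)$. The fiber of $\Y^\z$ over $x$ is $X^\z$, and $\dim\Y^\z-\dim X^m=e(\z)$. So by Proposition \ref{P:vanish}, Lemma \ref{L:fiber} applies to each $\I_\z\otimes L_{\lambda;0}$. Flatness and vanishing pass to the $\J_A$, which are iterated extensions of the $\I_\z$. Hence $\Phi$ keeps \eqref{eq:ses} exact, and Lemma \ref{L:split} decomposes $\Phi(\O)^*=V_\lambda$, with the stated dimensions.

Take $A=\{\z:z_j\not\le w\}$. The subvariety defined by $\J_A$ is a locally trivial family over $X^m$ with fiber $X^w(F_j)$. So $\Phi(\J_A)$ is the space of linear forms vanishing on $X^w(F_j)$, and its annihilator is $V^w_\lambda(F_j)$.

If $e(\z)<0$ then $X^\z$ is empty, so $M_\z=0$. If $e(\z)=0$, then $\partial\Y^\z$ misses the fiber, and $\dim M_\z$ is the length of $X^\z$. For a proper intersection of Cohen--Macaulay subvarieties, this length is the intersection number.
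\end{proof}

This proves part (2) of the main theorem and the ``if'' direction of part (1).

\subsection{Necessity}

\begin{lem}\label{L:line}
Let $\lambda$ be regular dominant and let $F_1,\dots,F_m$ be in proper position. If $V_\lambda$ has a basis adapted to the $V^w_\lambda(F_j)$, then $(*)$ holds.
\end{lem}

\begin{proof}
Fix $i$ and put $a=\langle\lambda,\alpha_i^\vee\rangle\ge1$. The curve $C=X^{s_i}(F_1)\cong\PP^1$ spans $U=V^{s_i}_\lambda(F_1)$, which has dimension $a+1$. For $j\ge2$, the divisor $X^{w_0s_i}(F_j)$ is the zero set of a section $p_j$ of $L_{\varpi_i}$, and this bundle has degree one on $C$. By proper position, the divisor meets $C$ in a single point $c_j$, and the points $c_1=F_1,c_2,\dots,c_m$ are distinct.

The restriction $H^0(X;L_{\lambda-\varpi_i})\to H^0(C;\O(a-1))$ is onto. So the linear forms in $p_j\cdot H^0(X;L_{\lambda-\varpi_i})$ restrict to all the forms on $U$ that vanish at $c_j$. Hence $U\cap V^{w_0s_i}_\lambda(F_j)$ is the line $c_j$. The line $c_1$ is $V^e_\lambda(F_1)$.

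A basis adapted to some subspaces is also adapted to their intersections. So $U$ contains $m$ distinct basis vectors, and $a+1\ge m$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of (1)]
Suppose the $F_j$ are pairwise opposite and an adapted basis exists. Choose $g_j\in G(R)$ with $g_j(0)B=F_j$, such that the flags $\mathbf F_j=g_jB$ are in proper position over $\overline K$. This is possible because proper position holds on a dense open set. The subspace $V^w_\lambda(\mathbf F_j)$ has limit $V^w_\lambda(F_j)$.

Opposition is an open condition, and all opposite pairs of flags are conjugate. So any two of these subspaces meet in the same dimension as their limits. By Lemma \ref{L:rigid}, the arrangements for $(\mathbf F_j)$ and $(F_j)$ are isomorphic over $K$. In particular the former has an adapted basis, and Lemma \ref{L:line} over $\overline K$ gives $(*)$.

If $e(\w)<0$, Theorem \ref{T:exist} over $\overline K$ now gives $\bigcap_jV^{w_j}_\lambda(\mathbf F_j)=0$. The same therefore holds for the $F_j$. So their intersection $X^\w$ is empty whenever $e(\w)<0$.

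Suppose that the $F_j$ are not in proper position. Take $\w$ minimal such that $X^\w$ has a component $C$ with $\dim C>e(\w)$. By the last paragraph $e(\w)\ge0$, so $\dim C>0$. The boundary of $X^{w_1}(F_1)$ is the zero set of an extremal weight section of the ample bundle $L_\rho$. It therefore meets $C$ in a nonempty set of dimension at least $\dim C-1$. Replacing $w_1$ by a suitable element that it covers gives a smaller counterexample, which is a contradiction.
\end{proof}

\section{Translates of projected Richardson varieties}

Let $Y=G/P$, and let $S$ be the poset of projected Richardson varieties in $Y$. Each $\Pi\in S$ is normal and Cohen--Macaulay, and has a resolution $p:Z_\Pi\to\Pi$ with $Rp_*\omega_{Z_\Pi}=\omega_\Pi$ \cite[\S4]{KLS}. Moreover $\partial\Pi$ is an anticanonical divisor \cite[Theorem 5.3 and Lemma 5.4]{KLS}, so $\I_\Pi\cong\omega_\Pi$. The following is part (3) of the main theorem.

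\begin{thm}
Let $g_1,\dots,g_m\in G$ be such that every intersection $\bigcap_jg_j\Pi_j$, with $\Pi_j\in S$, is empty or has codimension $\sum_j\operatorname{codim}\Pi_j$. Let $L_\lambda$ be a line bundle on $Y$ with $L_\lambda\otimes\omega_Y^{m-1}$ ample. Then there is a decomposition
\[
V_\lambda=\bigoplus_{(\Pi_1,\dots,\Pi_m)\in S^m}M_{\Pi_1,\dots,\Pi_m}
\]
in which the span of $g_j\Pi$ is the sum of the terms with $\Pi_j\subseteq\Pi$.
\end{thm}

\begin{proof}
The map
\[
a:Y\times G^m\to Y^m,\qquad(y,h_1,\dots,h_m)\mapsto(h_1^{-1}y,\dots,h_m^{-1}y)
\]
is smooth and surjective, with irreducible fibers. So the product stratification of $Y^m$ pulls back to a reduced stratification. For $s=(\Pi_1,\dots,\Pi_m)$ we have $\I_s=a^*(\omega_{\Pi_1}\boxtimes\dots\boxtimes\omega_{\Pi_m})$, which is Cohen--Macaulay.

Let $\theta:Z\to Y\times G^m$ be the base change of $\prod_jZ_{\Pi_j}\to Y^m$ along $a$. The variety $Z$ is smooth, and $\theta$ is birational onto its image. Let $\Omega$ be the pullback of $\omega_{Z_{\Pi_1}}\boxtimes\dots\boxtimes\omega_{Z_{\Pi_m}}$ to $Z$. Flat base change gives $R\theta_*\Omega=\I_s$.

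We can also view $Z$ as the fiber product over $Y$ of the $m$ smooth maps $G\times Z_{\Pi_j}\to Y$. Since $\omega_G$ is trivial, $\omega_Z\cong\Omega\otimes\omega_Y^{1-m}$, where pullbacks from $Y$ are understood. Thus
\[
\Omega\otimes L_\lambda\cong\omega_Z\otimes(L_\lambda\otimes\omega_Y^{m-1}).
\]
The last factor is nef and big over the image of $Z$ in $G^m$. Writing $f$ for the projection to $G^m$, we conclude that $R^if_*(\I_s\otimes L_\lambda)=0$ for $i>0$.

So Lemma \ref{L:fiber} applies at $x=(g_1,\dots,g_m)$. As in Theorem \ref{T:exist}, the functor $\Phi(\mathcal F)=H^0(Y;\mathcal F_x\otimes L_\lambda)$ keeps \eqref{eq:ses} exact. For $A=\{s:\Pi_j\not\subseteq\Pi\}$, the space $\Phi(\J_A)$ consists of the forms vanishing on $g_j\Pi$. Lemma \ref{L:split} finishes the proof.
\end{proof}

The bound is sharp for $G=SL_n$ and $Y=\PP^{n-1}$, where it reads $\lambda=d\varpi_1$ with $d>(m-1)n$. Indeed, a coordinate line of the first translate carries its own two points and $(m-1)n$ points cut out by the other translates. As in Lemma \ref{L:line}, an adapted basis for $d\ge1$ forces $d+1\ge(m-1)n+2$.

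\section{Kostant--Kumar modules and their quantization}\label{S:KK}

Throughout this section $\lambda$ satisfies $(*)$, the $\mu_j$ are dominant, and
$V=V_\lambda\otimes V_{\mu_1}\otimes\dots\otimes V_{\mu_m}$.

\subsection{The classical decomposition}
For $\w\in W^m$, put
\[
D^\w=v_\lambda\otimes V_{\mu_1}^{w_1^{-1}}\otimes\dots\otimes V_{\mu_m}^{w_m^{-1}},
\qquad K^\w=U(\g)\,D^\w\subseteq V.
\]
Since $D^\w$ is the span of the fiber of $\Y^\w$ over $B\in X$, the module $K^\w$ is the span of $\Y^\w$. Write $K^w_j$ for the case in which $w_j=w$ and all other entries are $w_0$. This is the \defn{Kostant--Kumar module} $U(\g)(v_\lambda\otimes V^{w^{-1}}_{\mu_j})\subseteq V_\lambda\otimes V_{\mu_j}$, tensored with the remaining factors.

\begin{thm}\label{T:KK}
There is a decomposition $V=\bigoplus_\z M_\z$ into submodules $M_\z\cong H^0(\I_\z\otimes L_{\lambda;\mu})^*$ such that $K^\w=\bigoplus_{\z\le\w}M_\z$ for all $\w$. In particular $K^\w=\bigcap_jK^{w_j}_j$. Moreover $H^0(\Y^\w;L_{\lambda;\mu})=(K^\w)^*$.
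\end{thm}

\begin{proof}
By Proposition \ref{P:vanish}, no $\J_A\otimes L_{\lambda;\mu}$ has higher cohomology. So Lemma \ref{L:split} applies to $\Phi(\mathcal F)=H^0(\mathcal F\otimes L_{\lambda;\mu})$. For $A=\{\z:\z\not\le\w\}$, the sheaf $\J_A$ is the ideal of $\Y^\w$, and the annihilator of $\Phi(\J_A)$ is $K^\w$. The last claim follows from $H^1(\J_A\otimes L_{\lambda;\mu})=0$.
\end{proof}

\subsection{The quantum decomposition}
Let $U_q(\g)$ be the quantized enveloping algebra over $K$, with $q=e^t$. Its simple modules of type one are $\mathbf V_\nu=V_\nu\otimes K$, where the Chevalley generators preserve $V_\nu\otimes R$ and act classically modulo $t$. Tensor products of these modules are semisimple.

The quantum Demazure module $\mathbf V^w_\nu$ is the $U_q(\mathfrak b)$-submodule generated by the weight space of weight $w\nu$. These modules increase with $w$ in Bruhat order and have the classical characters \cite{Kas}. So $\mathbf V^w_\nu$ has limit $V^w_\nu$. Define $\mathbf V$, $\mathbf D^\w$, $\mathbf K^\w$ and $\mathbf K^w_j$ by the same formulas as above.

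\begin{lem}\label{L:flat}
The limit of $\mathbf K^\w$ is $K^\w$.
\end{lem}

\begin{proof}
The limit is a $\g$-submodule containing $D^\w$, so it contains $K^\w$. For the reverse inequality of dimensions, fix a dominant weight $\nu$. Then
\[
\dim\operatorname{Hom}_{U_q(\g)}(\mathbf K^\w,\mathbf V_\nu)
\le\dim\operatorname{Hom}_{U_q(\mathfrak b)}(\mathbf D^\w,\mathbf V_\nu)
\le\dim\operatorname{Hom}_B(D^\w,V_\nu).
\]
The first inequality holds because $\mathbf D^\w$ generates $\mathbf K^\w$. The second holds because limits of $U_q(\mathfrak b)$-maps are $B$-maps.

Now $H^0(X^w;L_\mu)=(V^w_\mu)^*$ for dominant $\mu$ \cite[\S3.3]{BK}. So the pushforward of $L_{\lambda;\mu}$ along the first projection $\Y^\w\to X$ is the homogeneous bundle with fiber $(D^\w)^*$. By Frobenius reciprocity and Theorem \ref{T:KK},
\[
\operatorname{Hom}_B(D^\w,V_\nu)
\cong\operatorname{Hom}_G\big(V_\nu^*,H^0(\Y^\w;L_{\lambda;\mu})\big)
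\cong\operatorname{Hom}_G(K^\w,V_\nu).
\]
Thus every multiplicity in $\mathbf K^\w$ is at most the corresponding one in $K^\w$.
\end{proof}

\begin{thm}\label{T:quantum}
There is a decomposition $\mathbf V=\bigoplus_\z\mathbf M_\z$ into $U_q(\g)$-submodules, where $\mathbf M_\z$ has the character of $M_\z$, such that
\[
\mathbf K^\w=\bigcap_j\mathbf K^{w_j}_j=\bigoplus_{\z\le\w}\mathbf M_\z\qquad\text{for all }\w.
\]
\end{thm}

\begin{proof}
The intersection $\mathbf K^\w\cap\mathbf K^{\w'}$ contains $\mathbf K^\z$ for every $\z\le\w,\w'$. So its limit contains $\sum_{\z\le\w,\w'}K^\z$, which is $K^\w\cap K^{\w'}$ by Theorem \ref{T:KK}. The limit is also contained in $K^\w\cap K^{\w'}$, by Lemma \ref{L:flat}. Lemma \ref{L:rigid} therefore gives a single linear automorphism $\gamma\equiv1$ with $\mathbf K^\w=\gamma(K^\w\otimes K)$ for all $\w$. This proves the first equality. It also shows that $\sum_{\z<\w}\mathbf K^\z$ has limit $\sum_{\z<\w}K^\z$.

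Let $\mathbf M_\w$ be a submodule complementary to $\sum_{\z<\w}\mathbf K^\z$ in $\mathbf K^\w$. Taking limits preserves characters, so $\mathbf M_\w$ has the character of $M_\w$. By induction $\mathbf K^\w=\sum_{\z\le\w}\mathbf M_\z$, and the sum is direct by a dimension count. Taking $\w=(w_0,\dots,w_0)$ gives all of $\mathbf V$.
\end{proof}

This completes the proof of the main theorem. One consequence is that the quantum intersections recover the classical intersection numbers.

\begin{cor}
Let $e(\w)=0$ and $\mu_1=\dots=\mu_m=n\rho$. Then
\[
\lim_{n\to\infty}\frac{\dim\bigcap_j\mathbf K^{w_j}_j}{(\dim V_{n\rho})^m}=\int_X\prod_j[X^{w_j}].
\]
\end{cor}

\begin{proof}
By Theorems \ref{T:KK} and \ref{T:quantum}, the numerator is the dimension of the space of sections of $f_*(\O_{\Y^\w}\otimes L_{\lambda;0})$, twisted by the $n$th power of the ample bundle $L_\rho^{\boxtimes m}$. The denominator is the same quantity for $\O_{X^m}$. The ratio tends to the generic rank of the former sheaf, which is the degree of $\Y^\w\to X^m$.
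\end{proof}

\section{From adapted bases to counting rules}\label{S:limits}

The proofs above use characteristic zero in place of Frobenius splitting. The following example shows why the method of \cite{KLS} does not carry over.

\begin{Example}\label{E:nosplit}
Work in characteristic $p$, with three flags in proper position. Suppose that one splitting of $X$ were compatible with the Schubert varieties of all three flags. It would restrict to a splitting of $X^{s_i}(F_1)\cong\PP^1$ compatible with the three points $c_1,c_2,c_3$ of Lemma \ref{L:line}. Such a splitting is a nonzero section of $\O(2(p-1))$ vanishing to order at least $p-1$ at each of the three points. No such section exists.
\end{Example}

To turn Theorem \ref{T:exist} into a combinatorial rule one need not construct the basis itself. A degeneration is enough, provided that it is correct for pairs.

\begin{cor}\label{C:rule}
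Assume $(*)$. Let $\mathbf F_1,\dots,\mathbf F_m\in X(K)$ be in proper position, and let $h\in GL(V_\lambda\otimes K)$. Suppose that the limit of each $\mathbf U^w_j=hV^w_\lambda(\mathbf F_j)$ is spanned by a subset $\mathcal B^w_j$ of one fixed basis, and that
\[
|\mathcal B^u_i\cap\mathcal B^v_j|=\dim(\mathbf U^u_i\cap\mathbf U^v_j)\qquad\text{for all }i,j,u,v.
\]
Then $\int_X\prod_j[X^{w_j}]=\big|\bigcap_j\mathcal B^{w_j}_j\big|$ whenever $e(\w)=0$.
\end{cor}

\begin{proof}
By Lemma \ref{L:rigid}, the right side is $\dim\bigcap_j\mathbf U^{w_j}_j$. Now apply Theorem \ref{T:exist} over $\overline K$.
\end{proof}

The dimensions in the hypothesis involve at most two flags, so they are known from standard monomial theory \cite{LL}. We do not know an explicit degeneration of this kind for general $G$. Crystal limits are the natural candidates, since they do produce coordinate subspaces. But they can violate the condition on pairs, already in rank one.

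\begin{Example}
Let $\g=\mathfrak{sl}_2$ and $\lambda,\mu\ge1$. In $\mathbf V_\lambda\otimes\mathbf V_\mu$, consider $v_\lambda\otimes\mathbf V_\mu$, $v_{-\lambda}\otimes\mathbf V_\mu$ and the Cartan component. They quantize the conditions that a point of $\PP^1$ equal $0$, $\infty$, or a third, variable point. The Cartan component meets each of the other two subspaces in a line.

At $q=0$ the crystal basis is a $(\lambda+1)\times(\mu+1)$ rectangle. The first two subspaces become opposite sides, and the Cartan component becomes a union of two adjacent sides. So one of the two intersections jumps to dimension $\mu+1$.
\end{Example}

\end{document}
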